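\documentclass[a4paper,fontsize=11pt,parskip=half-,DIV=12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,dsfont,mathrsfs,cite}
\newcommand{\id}{\mathds{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\W}{\mathscr W}

\title{Exact rotating-wave dynamics of two-state systems driven by arbitrary ac pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birkhoff factorization removes the counterrotating part of a drive without approximation. We prove that a linearly polarized pulse of zero area, of any shape, strength and duration, is equivalent to a single corotating pulse. For all level splittings at once, the two gates differ only by a rotation about the quantization axis. The angle is the accumulated Bloch-Siegert shift, for which we obtain an integral formula and a relative error bound independent of the duration. Conversely, excitation profiles designed in the rotating wave approximation are realized exactly by real fields. The known diagonal and off-diagonal shifts are the first terms of an expansion of the exact result.
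\end{abstract}

\section{Introduction: effective Hamiltonian by Birkhoff factorization}

Birkhoff factorization writes a matrix function given on a curve as the ratio of two factors, each analytic on one side of the curve. We apply it to the propagator of a two-state system, regarded as a function of the level splitting. The corotating response lies at positive splittings and the counterrotating response at negative ones, so a cut along the imaginary axis separates them. This cut replaces the time window used for coarse graining by Macr\`i \textit{et al.}~\cite{macri}, and it requires no truncation.

For a complex field $p(t)$, let $U_p(t,t';\epsilon)$ be the propagator of
\[
H_p=\frac{\epsilon}{2}\,\sigma_3+Q_p,\qquad Q_p=p(t)\,\sigma^++\bar p(t)\,\sigma^- .
\]
A real $p$ describes linear polarization. An integrable field defines the gate
\[
V_p(\epsilon)=\lim_{t\to\infty,\;t'\to-\infty}\e^{i\epsilon t\sigma_3/2}\,U_p(t,t';\epsilon)\,\e^{-i\epsilon t'\sigma_3/2}
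=\begin{pmatrix}a_p&-\bar b_p\\ b_p&\bar a_p\end{pmatrix},
\]
which is continuous in $\epsilon$. We call a field \emph{corotating} if it induces no transition at any negative splitting, \textit{i.e.} $b_p(\epsilon)=0$ for all $\epsilon<0$. A \emph{pulse} is a Lipschitz function on $\mathbb R$ that vanishes outside some interval $[0,T]$. As in Ref.~\cite{macri}, two evolutions are compared by their worst-case fidelity, ${\cal F}=|\frac12\mathrm{Tr}\,U^\dagger U_{\rm eff}|^2$.

We continue $\epsilon$ to a complex variable $z$ and write $X^*(z)=X(\bar z)^\dagger$. The curve $\Gamma$ is the imaginary axis, possibly with finitely many smooth indentations away from the origin. We keep it symmetric under $z\to\bar z$ and a graph over the imaginary axis. Let ${\cal H}_R,{\cal H}_L$ be the Hardy spaces $H^2$ of its right and left sides. Then $L^2(\Gamma)={\cal H}_R\oplus{\cal H}_L$, with bounded Cauchy projections $P_R,P_L$. We use two classical facts~\cite{clancey,litvinchuk}.
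\begin{itemize}
\item[(i)] If two functions of class $H^1+H^2$, one on each side, have the same boundary values, then both vanish. Indeed, the Cauchy integral of either one reproduces it on its own side and is zero on the other side.
\item[(ii)] If $M$ is continuous and invertible on $\Gamma\cup\{\infty\}$, then $\mathsf T_M:k\mapsto P_R(kM)$ is a Fredholm operator on row vectors in ${\cal H}_R$. Its index is zero when $\det M$ has winding number zero.
\end{itemize}
They give the following form of the vanishing lemma~\cite{zhou,terng}.

\textbf{(A)} \textit{Let $M$ be a continuous $2\times2$ matrix function on $\Gamma$ with $M-\id\in L^2$, $M(\infty)=\id$, $\det M=1$ and $M^*M=\id$. Then $\mathsf T_M$ is invertible, and there is a unique pair $K\in\id+{\cal H}_R$, $L\in\id+{\cal H}_L$ with $KM=L$ on $\Gamma$. Moreover $K(\epsilon)\in SU(2)$ for $\epsilon>0$ and $L(\epsilon)\in SU(2)$ for $\epsilon<0$.}

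Suppose $\mathsf T_Mk=0$. Then $\ell=kM\in{\cal H}_L$ and $kk^*=\ell\ell^*$ on $\Gamma$, so $kk^*=0$ by (i). For real $\epsilon>0$ this reads $|k(\epsilon)|^2=0$, whence $k=0$. By (ii), $\mathsf T_M$ is invertible, and $K=\id-\mathsf T_M^{-1}P_R(M-\id)$ is the unique solution. On $\Gamma$ we have $KK^*=LL^*$ and $\det K=\det L$. Fact (i) then gives $KK^*=LL^*=\id$ and $\det K=\det L=1$, which proves (A).

With this tool, the response of one pulse at positive splittings can be joined to the response of another at negative splittings.

\textbf{(B)} \textit{Let $p_1,p_2$ be pulses with $a_1(0)a_2(0)\ne0$ and with equal values of $\bar b_j/a_j$ at $\epsilon=0$. There is a continuous field $q(t)=O(|t|^{-3/2})$, independent of $\epsilon$, such that}
\begin{equation}\label{eq:splice}
U_q(t,t';\epsilon)=
\begin{cases}
K(t,\epsilon)\,U_{p_1}(t,t';\epsilon)\,K(t',\epsilon)^\dagger,&\epsilon>0,\\
L(t,\epsilon)\,U_{p_2}(t,t';\epsilon)\,L(t',\epsilon)^\dagger,&\epsilon<0 .
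\end{cases}
\end{equation}
\textit{The unitaries $K,L$ tend to $\id$ as $t\to-\infty$ and to diagonal matrices as $t\to+\infty$.}

We first attach a matrix $G$ to each pulse $p$, following Beals and Coifman~\cite{beals}. Let $\Phi(t,z)$ solve $i\dot\Phi=H_p\Phi$, with $\Phi=\e^{-izt\sigma_3/2}$ for $t\le0$. It is entire in $z$, with $\det\Phi=1$ and $\Phi^*\Phi=\id$. Hence $a$ and $b$ are entire. Put $\rho=b^*/a$ and
\[
G=\Phi\begin{pmatrix}1&\rho\\0&1\end{pmatrix}\e^{izt\sigma_3/2}\quad(\mathrm{Im}\,z>0),\qquad G=(G^*)^{-1}\quad(\mathrm{Im}\,z<0).
\]
In both half-planes
\begin{equation}\label{eq:G}
\dot G+\tfrac{iz}{2}[\sigma_3,G]=-iQ_pG ,
\end{equation}
and in the upper one
\begin{equation}\label{eq:Gout}
G=\begin{pmatrix}1&\rho\,\e^{-izt}\\0&1\end{pmatrix}\quad(t\le0),\qquad
G=\begin{pmatrix}a&0\\ b\,\e^{izt}&1/a\end{pmatrix}\quad(t\ge T).
\end{equation}
For $\mathrm{Im}\,z\ge0$ the first column obeys
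\begin{equation}\label{eq:col}
\dot g_1=-ip\,g_2,\qquad \dot g_2=iz\,g_2-i\bar p\,g_1 ,
\end{equation}
so its norm does not increase with $t$. Integration by parts in $g_2=-i\int^t\e^{iz(t-s)}\bar pg_1\,ds$ shows that $g_2$, $\dot g_1$ and $g_1-1$ are $O(1/|z|)$, and that $\dot g_2=O(1/\mathrm{Im}\,z)$. In particular $a=1+O(1/|z|)$, so $a$ has finitely many zeros in $\mathrm{Im}\,z\ge0$. We choose $\Gamma$ to avoid those of $a_1a_2$, with no indentation unless one is needed. The second column of $aG$ is estimated in the same way, backwards from $t=T$. Thus $G-\id$ and $\dot G$ are $O(1/(1+|z|))$ on $\Gamma$, uniformly in $t$.

Now set $M=G_1G_2^{-1}$. Since $\rho_1(0)=\rho_2(0)$, both limits of $M$ at $z=0$ equal the unitary matrix $\Phi_1\Phi_2^{-1}$. So $M$ satisfies the hypotheses of (A) for every $t$. By the estimates above, $M-\id$ is continuously differentiable in $t$ with values in $L^2\cap L^\infty$. Therefore $K-\id$ and $L-\id$ are continuously differentiable in $L^2$. Equation~\eqref{eq:G} gives
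\[
\dot M+\tfrac{iz}{2}[\sigma_3,M]=-iQ_{p_1}M+iMQ_{p_2},
\]
and differentiating $KM=L$ we find, on $\Gamma$,
\begin{equation}\label{eq:D}
\Big(\dot K+\tfrac{iz}{2}[\sigma_3,K]-iKQ_{p_1}\Big)K^{-1}=\Big(\dot L+\tfrac{iz}{2}[\sigma_3,L]-iLQ_{p_2}\Big)L^{-1}.
\end{equation}
Call the two members $D_R$ and $D_L$. On its own side of $\Gamma$, each has the form $\mathrm{const}+v_0+zv_1$ with $v_0,v_1\in H^1+H^2$. Applying (i) to $[D_{R,L}(z)-D_R(1)]/(z-1)$ shows that both equal one matrix $-iQ(t)$, independent of $z$.

At $z=1$ the factor $K$ is unitary, so $Q=i\dot KK^\dagger+KH_{p_1}K^\dagger-\sigma_3/2$ is Hermitian and continuous in $t$. As $z\to-\infty$ we have $L\to\id$ and $\dot L\to0$. Since $[\sigma_3,L]$ and $Q_{p_2}$ have zero diagonal, the identity $D_LL=-iQL$ shows that $Q$ has zero diagonal too. Hence $Q=Q_q$ for a field $q$. The equations $D_R=D_L=-iQ_q$ are the differential form of Eq.~\eqref{eq:splice}.

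It remains to study large times. By Eq.~\eqref{eq:Gout}, on the upper half of $\Gamma$ the matrix $M$ is triangular for $t\le0$ and for $t\ge T$. Its diagonal part is, respectively,
\[
M_-=\id,\qquad M_+=\mathrm{diag}(d,1/d),\quad d=a_1/a_2 .
\]
The off-diagonal entry vanishes at $z=0$, where $M$ is unitary. At $t=0$ and $t=T$ it is $O(|z|^{-2})$ for large $z$, because $\dot M=O(1/|z|)$. It is therefore bounded by
\[
C\min(|z|,|z|^{-2})\,\exp\big(-|z|\,\mathrm{dist}(t,[0,T])/C\big),
\]
and the lower half of $\Gamma$ follows by symmetry. As $t\to\pm\infty$ this gives
\[
\|M-M_\pm\|_\infty=O(|t|^{-1}),\qquad \|M-M_\pm\|_2+\|\dot M\|_2+\|\dot M\|_\infty=O(|t|^{-3/2}).
\]
Define $\log d$ by continuity from $+i\infty$. Since $|d(0)|=1$, it extends continuously to the lower half of $\Gamma$ by $\log d=-(\log d)^*$. It is Lipschitz on $\Gamma\cup\{\infty\}$, so its Cauchy projections are bounded. The factors of $M_+$ are thus the bounded matrices
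\begin{equation}\label{eq:Kplus}
K_+=\exp(-\sigma_3P_R\log d),\qquad L_+=\exp(\sigma_3P_L\log d),
\end{equation}
while $K_-=L_-=\id$. We have
\[
\mathsf T_M(K-K_\pm)=-P_R[K_\pm(M-M_\pm)],\qquad \mathsf T_M\dot K=-P_R(K\dot M),
\]
and $\mathsf T_M^{-1}\to\mathsf T_{M_\pm}^{-1}$ in norm. Hence $K-K_\pm$, $L-L_\pm$ and $\dot K$ are $O(|t|^{-3/2})$ in $L^2$, and so at each point off $\Gamma$ where they are defined. Evaluating $D_R$ at $z=1$ gives $q=O(|t|^{-3/2})$, which completes the proof of (B).

\section{Results for linearly polarized ac pulses}

We now take a real pulse $f(t)$, so that $H_f=\frac\epsilon2\sigma_3+f(t)\sigma_1$. It may be shaped, chirped or multitone. The drive of Ref.~\cite{macri}, acting for a whole number of periods, is the case $f=\W\sin\omega t$ on $[0,T]$. For that drive, with $\delta=\epsilon-\omega$, the Stark shift and the diagonal and off-diagonal Bloch-Siegert shifts are, to leading order,
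\[
S_{RW}=\frac{\W^2}{2\delta},\qquad S_{BS}=\frac{\W^2}{2(2\omega+\delta)},\qquad S'_{BS}=\frac{\W^3}{16\,\omega^2}.
\]
Our main result needs neither weak driving nor a distinction between resonant and dispersive regimes.

\textbf{(C)} \textit{Let $f$ be a real pulse. There exist an integrable corotating field $q$, independent of $\epsilon$, and a real function $\varphi$ such that}
\begin{equation}\label{eq:main}
V_f(\epsilon)=\e^{-i\varphi(\epsilon)\sigma_3/2}\;V_q(\epsilon)\qquad\text{for all }\epsilon>0
\end{equation}
\textit{if and only if the area $\int f\,dt$ is an integer multiple of $\pi$.}

At zero splitting $V_f(0)=\exp(-i\sigma_1\int f\,dt)$. If $q$ exists, continuity forces $b_f(0)=0$, so the condition is necessary. If the condition holds, then $a_f(0)=\pm1$ and $b_f(0)=0$, and (B) applies to $p_1=f$, $p_2=0$. Taking limits in Eq.~\eqref{eq:splice}, we obtain $V_q=K_+V_f$ for $\epsilon>0$ and $V_q=L_+$ for $\epsilon<0$. Both $K_+$ and $L_+$ are diagonal elements of $SU(2)$, which proves (C) with $K_+=\e^{i\varphi\sigma_3/2}$.

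The area condition holds for every field with no dc component. From now on $q$ denotes the field just constructed, and $H_q$ is the effective Hamiltonian. Followed by the rotation $\varphi$, it reproduces the gate with ${\cal F}=1$. Pulses that invert the population exactly are included, since zeros of $a_f$ at real $\epsilon\neq0$ play no role in the proof.

The construction can also be run in the opposite direction. For an envelope $A$, let $p=A(t)\,\e^{-i(\omega t+\chi)}$. Then $V_p(\epsilon)$ is the gate predicted by the rotating wave approximation (RWA) for the field $p+\bar p$.

\textbf{(D)} \textit{Let $A$ be any complex pulse. For all but finitely many $\omega$, there are a carrier phase $\chi$ and a real continuous field $f=O(|t|^{-3/2})$ such that, for every $\epsilon>0$, $V_f(\epsilon)$ equals $V_p(\epsilon)$ followed by a rotation about the third axis. In particular, $f$ has exactly the RWA excitation profile at all detunings $\delta>-\omega$.}

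We have $a_p(z)=a_A(z-\omega)$. Hence, for all but finitely many $\omega$, $a_p$ has no zero on $i[0,\infty)$, and we take $\Gamma=i\mathbb R$. Let $X^\sharp(z)=\sigma_3\overline{X(-\bar z)}\sigma_3$, where the bar acts entrywise. The Schr\"odinger equation gives $\Phi_{\bar p}=\Phi_p^\sharp$, so $G_{\bar p}=G_p^\sharp$ and $\rho_{\bar p}(0)=-\overline{\rho_p(0)}$. Changing $\chi$ multiplies $\rho_p(0)$ by a phase, and we choose $\chi$ to make it imaginary. Then (B) applies to $p_1=p$, $p_2=\bar p$, and $M^\sharp=M^{-1}$. From $KM=L$ we get $L^\sharp M=K^\sharp$, so $K=L^\sharp$ by uniqueness. Applying $\sharp$ to $D_L=-iQ_q$ now gives $D_R=-iQ_{\bar q}$. The field produced by (B) is therefore real, and it is the required $f$.

We next identify $\varphi$ with the accumulated diagonal Bloch-Siegert shift. Let $f$ have zero area and put
\[
\Theta=\max_{s<t}\Big|\int_s^tf\,dt'\Big|,\qquad c=1-\frac{\sin2\Theta}{2\Theta}\le\frac23\Theta^2,\qquad
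\varphi_0(\epsilon)=\frac1{2\pi}\int\frac{|\hat f(s)|^2}{\epsilon+|s|}\,ds ,
\]
where $\hat f(s)=\int f\e^{ist}dt$. For the monochromatic drive, $\Theta=2\W/\omega$ for any number of periods. In that case $|\hat f|^2/2\pi T$ has mass $\W^2/2$ and concentrates at $s=\pm\omega$, so $\varphi_0/T\to S_{BS}$ as $T\to\infty$.

\textbf{(E)} \textit{If $0<\Theta<\pi/2$, then $\gamma(y)=-\log a_f(iy)$ is positive for $y>0$, and}
\begin{equation}\label{eq:phi}
\varphi(\epsilon)=\frac2\pi\int_0^\infty\frac{y\,\gamma(y)}{\epsilon^2+y^2}\,dy .
\end{equation}
\textit{Thus $\varphi$ is positive and decreasing. For all $\epsilon>0$, whatever the shape and duration of the pulse,}
\begin{equation}\label{eq:bound}
\Big(\frac{\sin\Theta}{\Theta\,(1+c)}\Big)^2\le\frac{\varphi(\epsilon)}{\varphi_0(\epsilon)}\le\frac1{(1-c)^2}.
\end{equation}
\textit{Moreover $V_q(-\epsilon)=\e^{i\varphi(\epsilon)\sigma_3/2}$ and $\int|q|^2dt=\frac12\int f^2dt$.}

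At $z=iy$ we write $g_1=r\cos\theta$ and $g_2=-ir\sin\theta$. Equation~\eqref{eq:col} becomes
\[
\dot\theta=f-y\sin\theta\cos\theta,\qquad \dot r/r=-y\sin^2\theta ,
\]
with $\theta=0$ and $r=1$ for $t\le0$. Let $[-m_1,m_2]$ be the range of $F(t)=\int_0^tf$, so that $m_1+m_2=\Theta$. The derivative of $\theta-F$ is $-\frac y2\sin2\theta$. It is nonpositive when $\theta-F=m_1$, since then $0\le\theta\le\Theta$. Likewise it is nonnegative when $\theta-F=-m_2$. Hence $\theta-F$ stays in $[-m_2,m_1]$, and $|\theta|\le\Theta$. After the pulse $\theta$ decays exponentially to zero, so
\[
\gamma(y)=y\int\sin^2\theta\,dt>0 .
\]
Thus $a_f$ has no imaginary zeros, $\Gamma=i\mathbb R$, and $\log d(iy)=-\mathrm{sgn}(y)\,\gamma(|y|)$. For $\mathrm{Re}\,w>0$ the projections are
\[
P_Rh(w)=\frac1{2\pi}\int\frac{h(iy)}{w-iy}\,dy,\qquad P_Lh(-w)=\frac1{2\pi}\int\frac{h(iy)}{w+iy}\,dy .
\]
Inserting them in Eq.~\eqref{eq:Kplus} gives $K_+(w)=L_+(-w)=\e^{i\varphi(w)\sigma_3/2}$, with $\varphi$ as in Eq.~\eqref{eq:phi}. This also proves the formula for $V_q(-\epsilon)$.

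To obtain Eq.~\eqref{eq:bound}, let $\theta_0$ solve $\dot\theta_0+y\theta_0=f$ and vanish for $t\le0$. Then
\[
\theta-\theta_0=y(\partial_t+y)^{-1}(\theta-\sin\theta\cos\theta).
\]
The operator $y(\partial_t+y)^{-1}$ has norm one on $L^2(\mathbb R)$, and $|\theta-\sin\theta\cos\theta|\le c|\theta|$. Therefore
\[
(1-c)\|\theta\|_2\le\|\theta_0\|_2\le(1+c)\|\theta\|_2 .
\]
Since $|\theta|\sin\Theta/\Theta\le|\sin\theta|\le|\theta|$, the ratio $\gamma(y)/(y\|\theta_0\|_2^2)$ obeys the bounds in Eq.~\eqref{eq:bound} for every $y$. By Plancherel's theorem and $\int_0^\infty y^2dy/[(y^2+\epsilon^2)(y^2+s^2)]=\pi/[2(\epsilon+|s|)]$, replacing $\gamma$ by $y\|\theta_0\|_2^2$ in Eq.~\eqref{eq:phi} gives $\varphi_0$. This proves Eq.~\eqref{eq:bound}.

For the last identity, let $p$ be bounded, continuous and integrable, and let $z\to\infty$ along a ray with $0<\arg z<\pi$. In Eq.~\eqref{eq:col}, $zg_2$ stays bounded and tends to $\bar p$, so $z(a_p-1)\to-i\|p\|_2^2$. For $p=f$ this gives $y\gamma(y)\to\|f\|_2^2$, and then $w\varphi(w)\to\|f\|_2^2$ along $\arg w=-\pi/4$. At $z=-w$ the first column of $L$ solves Eq.~\eqref{eq:col} for the field $q$ and starts from $(1,0)$. Hence $a_q(-w)=\e^{i\varphi(w)/2}$, and comparing the two limits gives $\|q\|_2^2=\frac12\|f\|_2^2$. This completes the proof of (E).

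Equation~\eqref{eq:bound} shows that the second-order diagonal shift has relative error $O(\Theta^2)$, however large the accumulated phase is. The Stark shift is carried by $q$ itself. The formula for $V_q(-\epsilon)$ is the exact version of the relation $S_{RW}(-\epsilon)=-S_{BS}(\epsilon)$.

The off-diagonal shift is also contained in $q$. To exhibit it, fix a smooth complex envelope $A$ supported in $[0,T]$. Take $f=p+\bar p$ with $p=A\e^{-i\xi}$ and $\xi=\omega t+\chi$, where $\chi$ is chosen to make the area vanish, as is always possible. Define
\[
I(t)=\int_{-\infty}^t|A|^2\,ds,\qquad J(t)=\int_{-\infty}^t\mathrm{Im}\,(A\dot{\bar A})\,ds .
\]

\textbf{(F)} \textit{As $\omega\to\infty$, the field $q$ has an asymptotic expansion to all orders in $1/\omega$, uniform for $t\in\mathbb R$. It begins}
\begin{equation}\label{eq:q}
q=\e^{-i\xi}\Big[A+\frac{iIA}{\omega}+\frac{|A|^2A+2I\dot A-2iJA-2I^2A}{4\omega^2}\Big]-\frac{A^3\e^{-3i\xi}}{4\omega^2}+O(\omega^{-3}).
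\end{equation}
\textit{Uniformly in $t$ and $\epsilon\ge\omega/2$ we have $K=\id+O(1/\omega)$. Hence the fidelity between $U_f$ and $U_q$ is $1-O(\omega^{-2})$ at all times.}

Here $\Theta=O(1/\omega)$, so $\Gamma=i\mathbb R$ for large $\omega$, and $M=G$. Put $z=\omega\zeta$ and treat $t$ and $\xi$ as independent variables. A formal solution $\sum_n\omega^{-n}G_n$ of Eq.~\eqref{eq:G}, with $G_0=\id$, must satisfy
\[
\partial_\xi G_{n+1}+\tfrac{i\zeta}2[\sigma_3,G_{n+1}]=-\partial_tG_n-if\sigma_1G_n .
\]
We take odd harmonics of $\xi$ off the diagonal and even ones on it. The left side can be inverted on each harmonic except the diagonal mean. The diagonal mean of $G_n$ is fixed instead by requiring that of the right side to vanish, with $G_n=0$ for $t\le0$. For $n\ge1$, each $G_n$ is then a trigonometric polynomial in $\xi$, smooth in $t$, and diagonal and constant for $t\ge T$. It is rational in $\zeta$, vanishes at infinity, and has poles only at odd integers.

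The partial sum $G^{(N)}$ leaves in Eq.~\eqref{eq:G} a residual ${\cal R}=O(\omega^{-N}/(1+|\zeta|))$, supported in $[0,T]$. The matrix $X=(G^{(N)})^{-1}G$ obeys
\[
\dot X+\tfrac{iz}2[\sigma_3,X]=-(G^{(N)})^{-1}{\cal R}X .
\]
For $\mathrm{Im}\,z>0$, Eq.~\eqref{eq:Gout} gives $X_{11}=X_{22}=1$ and $X_{21}=0$ at $t=0$, and $X_{12}=0$ at $t=T$. Starting from these values, each off-diagonal entry is integrated in the direction in which it is damped, at rate $|z|$. It follows that $X-\id$ and $\dot X$ are $O(\omega^{-N}/(1+|\zeta|))$ for all $t$. For $\mathrm{Im}\,z<0$ the two off-diagonal entries exchange roles. So the formal series is asymptotic to $G$, and its derivative to $\dot G$, in $L^2\cap L^\infty$ with respect to $\zeta$.

Since $G-\id=O(1/\omega)$, the Neumann series for $\mathsf T_G^{-1}$ converges and $\|K-\id\|_2=O(1/\omega)$. The Cauchy formula gives the stated bound on $K$, and Eq.~\eqref{eq:splice} gives the bound on the fidelity. The Neumann series also expands $K$, $L$ and their time derivatives to all orders. On rational functions $P_R$ and $P_L$ just select partial fractions, so the coefficients of $K$ have only negative poles and those of $L$ only positive poles. Evaluating Eq.~\eqref{eq:D} at $\zeta=1$ yields an expansion $q\sim\sum_n\omega^{-n}q_n(t,\xi)$. The coefficients of such expansions are unique by the Riemann-Lebesgue lemma, so they can be found by matching orders and harmonics.

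Let $(\alpha,\beta)$ be the first row of $K$ at real $\zeta>0$, with $\alpha_0=1$ and $\beta_0=0$. The equation $D_R=-iQ_q$ reads
\begin{align}
(\partial_\xi+i\zeta)\beta_{n+1}&=-\partial_t\beta_n+if\alpha_n-i\textstyle\sum_kq_k\bar\alpha_{n-k},\label{eq:beta}\\
\partial_\xi\alpha_{n+1}+\partial_t\alpha_n&=if\beta_n+i\textstyle\sum_kq_k\bar\beta_{n-k}.\nonumber
\end{align}
On the harmonic $\e^{-im\xi}$, the left side of Eq.~\eqref{eq:beta} carries the factor $\zeta-m$. For $m>0$ the right side must therefore vanish at $\zeta=m$, and this fixes that harmonic of $q_n$. The harmonics with $m<0$ are fixed in the same way by $L$, which obeys the same equations with $f=0$. In those equations, if $q_0,\dots,q_{n-1}$ are proportional to $\e^{-i\xi}$, then $q_n$ is the only source of other harmonics at order $n$. In that case $q_n$ has no harmonic with $m<0$.

Write $u=1/(1+\zeta)$ and $p_t=\dot A\e^{-i\xi}$. Order zero gives $q_0=p$, $\beta_1=u\bar p$ and then $\alpha_1=iuI$. At order one the right side of Eq.~\eqref{eq:beta} is $-u(\bar p_t+I\bar p)-2uIp-iq_1$. Hence $q_1=iIp$ and
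\[
\beta_2=-iuIp+iu^2(\bar p_t+I\bar p),\qquad
\alpha_2=\tfrac u2(\bar p^2-p^2)-u^2\big(\tfrac12|A|^2+\tfrac12I^2+iJ\big).
\]
At order two, the harmonics $m=1$ and $m=3$ of the right side are $i$ times
\[
\tfrac u2|A|^2p+uIp_t-2iu^2Jp-uI^2p-q_2^{(1)}\qquad\text{and}\qquad-up^3-q_2^{(3)},
\]
where $q_2^{(m)}$ is the corresponding harmonic of $q_2$. They vanish at $u=1/2$ and $u=1/4$ respectively. This gives Eq.~\eqref{eq:q} and proves (F).

The terms containing $I$ and $J$ amount to a change of phase and of clock. Write $H_q$ in the frame rotating at $\omega$ and evaluate it at time $t-I(t)/2\omega^2$, using $t$ as the evolution parameter. Then remove the phase $I/\omega-J/2\omega^2$ by a rotation about the third axis. Up to $O(\omega^{-3})$ we obtain
\[
\tilde H_{\rm eff}=\frac12\Big[\delta+\frac{|A|^2}\omega-\frac{\delta|A|^2+\mathrm{Im}\,(A\dot{\bar A})}{2\omega^2}\Big]\sigma_3
+\Big\{\Big[A-\frac{|A|^2A}{4\omega^2}-\frac{A^3\e^{-2i\xi}}{4\omega^2}\Big]\sigma^++\mathrm{h.c.}\Big\}.
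\]
For $A=\W/2$, the diagonal entry is $\delta+S_{BS}$ to this order and the amplitude is $\W-S'_{BS}$. Both shifts of Ref.~\cite{macri} are thus recovered, now for any smooth envelope and chirp. The oscillating term is the three-photon coupling~\cite{shirley}. It must be present, because the same field $q$ also describes the resonance at $\epsilon\simeq3\omega$.

\section{Conclusion}

We have shown that the counterrotating part of a zero-area pulse can be removed exactly, at any drive strength and for all splittings at once. What remains is one corotating field, determined by a linear equation that is always solvable, and one phase.

Earlier effective Hamiltonians are approximate. That of Ref.~\cite{macri} is of second order, is restricted to monochromatic drives, and treats resonance and large detuning separately. For periodic drives, rigorous error bounds are known for the RWA~\cite{onebound} and for each order of the Floquet-Magnus expansion~\cite{dey}, and they grow linearly with time. Higher Magnus orders~\cite{wei} and exact series solutions~\cite{follia,warnock} describe the dynamics at a given splitting. For shaped pulses the closest work is the ``exact RWA'' of Zeuch \textit{et al.}~\cite{zeuch}, a series in $1/\omega$ that is not guaranteed to converge. Zeuch and DiVincenzo~\cite{axiom} looked for a definition independent of that series and refuted one candidate. Statement (C) supplies a nonperturbative definition of a different kind, in which agreement at stroboscopic times is replaced by agreement of the gate at every splitting. Pulses beyond the RWA have been designed by inverse engineering~\cite{ibanez} and by Magnus corrections~\cite{zwanenburg} for a given qubit, whereas (D) is exact for a whole ensemble.

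The tools come from inverse scattering. The passage from a factorization to a new potential is the dressing method of Zakharov and Shabat~\cite{zs}. Prescribing scattering data band by band is familiar from selective pulse design~\cite{rourke,epstein} and from nonlinear frequency-division multiplexing~\cite{yousefi}. To our knowledge, the exact removal of counterrotating terms by a cut along the imaginary axis, and the resulting statements (C)--(E), are new.

The exactness has a price. The constructed fields depend on the whole pulse and in general extend beyond it with decaying tails. At intermediate times the true and effective evolutions are related by $K$, which we have shown to be close to the identity only in the regime of (F). Extensions to multilevel systems and to quantized fields remain open.

\end{document}
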